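\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\FDP}{\mathrm{FDP}}

\title{False discovery proportion envelopes without stitching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{MBR} obtained $m$-consistent confidence envelopes for the false discovery proportion (FDP) by stitching together instances of Freedman's inequality, for pre-ordered and online testing, and of Wellner's inequality, for top-$k$ testing. We give a direct proof of their main result, the general envelope for a sequence of tests. The proof stops one explicit supermartingale. It quotes no deviation inequality, and it involves no union bound, no mixture and no inversion of a tail bound. The same short lemma also yields their top-$k$ envelope. In both cases the constants come out slightly smaller.
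\end{abstract}

\section{Introduction}

\subsection{Background}

An FDP confidence envelope bounds the fraction of false rejections simultaneously along a path of rejection sets, so that one of these sets can be chosen after looking at the data. \citet{KR} built such envelopes in the top-$k$, pre-ordered and online settings. Theirs exceed the usual FDP estimate by a constant factor. \citet{MBR} (MBR in what follows) replaced this factor by a margin of iterated logarithm type. The resulting envelopes are \emph{$m$-consistent}: evaluated at a reference procedure that controls the false discovery rate at level $\alpha$ and makes enough rejections, they are asymptotically at most $\alpha$.

The central result of MBR is the general envelope for a sequence of tests in their Appendix~B.1, which covers the pre-ordered and online settings at once. Its proof has five stages. The increments are recentered with the unknown null distribution functions to form a martingale. The conditional variance is bounded in two cases. The inequality of \citet{Freedman} is invoked. Its exponent is inverted. Finally, the resulting bounds are `stitched' over dyadic ranges of the variance. The top-$k$ envelope requires a second stitching argument, which starts from Wellner's inequality \citep{SW}.

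We know of no other proof of these theorems. Martingale bounds of a similar shape are usually obtained by stitching \citep{Howard} or by mixing \citep{Robbins,Bals,KPL,Orabona}. Either method introduces an infinite family of supermartingales, assigns weights to them, and then has to locate the part of the family that suits the observed variance.

\subsection{New insight: one moving parameter}

No family is needed if the parameter $\theta$ of a single exponential process is allowed to follow the accumulated variance $v$. Multiplying $\theta$ by $r<1$ raises the process to the power $r$, which increases it by at most $\frac12\log(1/r)$. These costs telescope, and the process therefore stays below a level $e^{\eps}$ of order $(1+\log v)^2/\delta$ with probability $1-\delta$. We take
\[
1/\theta=1/2+\sqrt{v/\eps}.
\]
The level then contributes $\eps/\theta=\sqrt{v\eps}+\eps/2$ to the bound, and the drift contributes at most $\sqrt{v\eps}$. The sum $2\sqrt{v\eps}+\eps/2$ is exactly the form of the margin of MBR.

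The ingredients have precedents. Tuning a rate to the accumulated variance goes back to \citet{ACG} in online learning. The closest work is \citet{GSE}, who pay for a change of rate by an additive inequality of the above kind. With it they prove a Bernstein inequality at a \emph{fixed} time, featuring the iterated logarithm of the \emph{expected} variance. Our process in the sequential case is of the same type as theirs. Absorbing additive costs into a supermartingale is a device of \citet{RS}, and a threshold quadratic in a deterministic cost appears in \citet{KPL}. What we add is a time-uniform combination of these ideas for a random variance and a rate that need not be monotone (Lemma~\ref{lem:key}), together with the two tunings that produce the envelopes of MBR.

\subsection{Settings}

We observe $p$-values $p_1,p_2,\dots$ in $[0,1]$, finitely or infinitely many. We write $H_i=0$ if the $i$th null hypothesis is true and $H_i=1$ otherwise, and we set $\cH_0=\{i:H_i=0\}$. For a rejection set $R$, let $\FDP(R)=|R\cap\cH_0|/(1\vee|R|)$. Fix $\delta\in(0,1)$. A sequence of statistics $(\overline{\FDP}_k)$ is a $(1-\delta)$-confidence envelope for a path $(R_k)$ if
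\[
\P\big(\forall k\geq1,\ \FDP(R_k)\leq\overline{\FDP}_k\big)\geq1-\delta.
\]
All our bounds are expressed through the positive nondecreasing functions
\begin{align}
\eps(v)&=\log\frac{3}{2\delta}+2\log(1+\log v), && v\geq1,\label{eq:eps}\\
\Delta(u)&=2\sqrt{(u\vee1)\,\eps(u\vee1)}+\tfrac12\,\eps(u\vee1), && u\geq0.\notag
\end{align}
The statements of MBR have $\log_2v$ in place of $\log v$ in \eqref{eq:eps}. In place of $3/2$, they have $1+\pi^2/6$ for a sequence of tests and $\pi^2/6$ in the top-$k$ case. These changes increase $\eps$, so their bounds follow from ours, for every $\delta\in(0,1)$.

\subsection{Contributions}

\begin{itemize}
\item We prove the general envelope of MBR (Theorem~\ref{th:main}), and hence their two `Freedman' envelopes (Corollary~\ref{cor:seq}). The entire proof is Lemma~\ref{lem:key} and Section~\ref{sec:proofmain}. The only martingale result that it uses is optional stopping.
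\item We derive their `Wellner' envelope (Theorem~\ref{th:topk}) from the same lemma. This derivation is not shorter than theirs if Wellner's inequality is taken for granted. Its advantage is that it needs neither that inequality nor stitching.
\end{itemize}
We do not revisit the `KR-U' envelopes of MBR, which are immediate union bounds over results of \citet{KR}, nor their power computations in specific models.

\section{Results in the pre-ordered and online cases}

\subsection{Sequential setting}\label{sec:seq}

The hypotheses are examined in a possibly random order $\pi(1),\pi(2),\dots$, with possibly random critical values $\alpha_k\in[0,1]$. The path is $R_k=\{\pi(i):i\leq k,\ p_{\pi(i)}\leq\alpha_i\}$. For a fixed $\lambda\in[0,1)$, put
\begin{gather*}
\xi_k=(1-H_{\pi(k)})\Big(\ind{p_{\pi(k)}\leq\alpha_k}-\frac{\alpha_k}{1-\lambda}\ind{p_{\pi(k)}>\lambda}\Big),\\
\nu_k=\alpha_k\Big(1+\frac{\alpha_k\wedge\lambda}{1-\lambda}\Big),\qquad
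V_k=\sum_{i=1}^k(1-H_{\pi(i)})\nu_i .
\end{gather*}
Let $(\cF_k)_{k\geq0}$ be a filtration for which, up to null sets, $(H_{\pi(k)},\xi_k)$ is adapted and $(\alpha_k)$ is predictable. MBR take the filtration generated by the variables $\pi(k)$, $\ind{p_{\pi(k)}\leq\alpha_k}$ and $\ind{p_{\pi(k)}>\lambda}$. We assume that, for $k\geq1$,
\begin{equation}\label{eq:super}
\P\big(p_{\pi(k)}\leq t\mid\cF_{k-1},H_{\pi(k)}=0\big)\leq t,\qquad t\in[0,1].
\end{equation}

\subsection{Confidence envelopes}

The main theorem is the following. It is proved in Section~\ref{sec:proofmain}.

\begin{theorem}\label{th:main}
In the setting of Section~\ref{sec:seq}, with probability at least $1-\delta$, for all $k\geq1$,
\[
\sum_{i=1}^k(1-H_{\pi(i)})\ind{p_{\pi(i)}\leq\alpha_i}
\leq\sum_{i=1}^k(1-H_{\pi(i)})\frac{\alpha_i}{1-\lambda}\ind{p_{\pi(i)}>\lambda}+\Delta(V_k).
\]
\end{theorem}

\begin{remark}[Assumptions]
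Predictability of $(\alpha_k)$ is implicit in the general statement of MBR and is used in their proof. It cannot be dropped: with i.i.d.\ uniform null $p$-values, $\pi(k)=k$, $\lambda=0$ and $\alpha_k=p_k$, the left side is $k$ while the right side is equivalent to $k/2$. Their proof also uses \eqref{eq:super} at $k=1$, although their statement requires it only for $k\geq2$. Appendix~\ref{sec:first} shows that our argument gives their bound under this literal reading too.
\end{remark}

\begin{corollary}\label{cor:seq}
The following are $(1-\delta)$-confidence envelopes for $(R_k)$.
\begin{itemize}
\item Pre-ordered case: $\pi$ is deterministic, $\alpha_k=s\in(0,1]$, and the $p$-values are independent, the null ones being super-uniform. With $\nu=s(1+(s\wedge\lambda)/(1-\lambda))$,
\[
\overline{\FDP}_k=1\wedge\frac{\frac{s}{1-\lambda}\sum_{i=1}^k\ind{p_{\pi(i)}>\lambda}+\Delta(\nu k)}{1\vee|R_k|}.
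\]
\item Online case: $\pi(k)=k$, each $\alpha_k$ is a function of the earlier decisions, and each null $p$-value is super-uniform given the earlier decisions. With $A_k=\sum_{i=1}^k\alpha_i$,
\[
\overline{\FDP}_k=1\wedge\frac{A_k+\Delta(A_k)}{1\vee|R_k|}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{th:main} with $\cF_k=\sigma(p_{\pi(i)},i\leq k)$ and note that $V_k\leq\nu k$. In the second, take $\lambda=0$ and the filtration of the decisions. Null $p$-values are a.s.\ positive, so $\xi_k=(1-H_k)(\ind{p_k\leq\alpha_k}-\alpha_k)$ is adapted, and $V_k\leq A_k$.
\end{proof}

\subsection{Reference procedures and $m$-consistency}

Consistency follows as in MBR from $\Delta(u)=O(\sqrt{u\log\log u})$ as $u\to\infty$. Suppose that a pre-ordered procedure on $m$ hypotheses stops at an index where the FDP estimate is at most $\alpha$, having made $r\geq1$ rejections. The envelope there is at most $\alpha+\Delta(\nu m)/r$, which tends to $\alpha$ when $r/\sqrt{m\log\log m}\to\infty$. For an online procedure with $A_k\leq\alpha(1\vee|R_k|)$, such as LORD, the envelope after $r\geq1$ rejections is at most $\alpha+\Delta(\alpha r)/r$, which tends to $\alpha$ when $r\to\infty$.

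\section{Results in the top-$k$ case}

\subsection{Top-$k$ setting}\label{sec:topk}

Here $p_1,\dots,p_m$ are independent, the null ones are uniform, and $R_k=\{i:p_i\leq p_{(k)}\}$, where $p_{(k)}$ is the $k$th smallest $p$-value. Let $h(x)=x\log x-x+1$ for $x\geq1$. This is a convex increasing bijection from $[1,\infty)$ onto $[0,\infty)$, with $h'=\log$.

\subsection{Confidence envelope}

\begin{proposition}\label{prop:ecdf}
Let $U_1,\dots,U_n$ be i.i.d.\ uniform on $[0,1]$ and let $N_t=\sum_{i=1}^n\ind{U_i\leq t}$. With probability at least $1-\delta$,
\[
\forall t\in(0,1],\qquad N_t\leq nt\,h^{-1}\Big(\frac{2\eps(1/t)}{nt}\Big).
\]
\end{proposition}

Section~\ref{sec:proofecdf} contains the proof.

\begin{theorem}\label{th:topk}
In the setting of Section~\ref{sec:topk}, a $(1-\delta)$-confidence envelope for $(R_k)$ is
\[
\overline{\FDP}_k=1\wedge\bigg(\frac{mp_{(k)}}{k}\,h^{-1}\Big(\frac{2\eps(1/p_{(k)})}{mp_{(k)}}\Big)\bigg),
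\]
read as $0$ when $p_{(k)}=0$.
\end{theorem}

\begin{proof}
Complete the null $p$-values to a sample of size $n=m$ with auxiliary independent uniform variables. Then $|R_k\cap\cH_0|\leq N_{p_{(k)}}$ and $|R_k|\geq k$, so Proposition~\ref{prop:ecdf} applies.
\end{proof}

If the Benjamini--Hochberg procedure at level $\alpha$ makes $r\geq1$ rejections, the same argument at $t=\alpha r/m$ bounds its FDP by $\alpha\,h^{-1}\big(2\eps(m/(\alpha r))/(\alpha r)\big)$. This tends to $\alpha$ when $r/\log\log m\to\infty$, which is the $m$-consistency condition of MBR.

\section{Conclusion}

The Freedman and Wellner envelopes of MBR are two instances of one elementary fact. A positive process that behaves like a supermartingale, up to slowly varying powers, stays below a squared logarithm with high probability. The dyadic scales and the two deviation inequalities in the original proofs can therefore be removed at no cost in the constants.

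\appendix

\section{A tool of independent interest}

\begin{lemma}\label{lem:key}
For a filtration $(\cG_k)_{k\geq0}$, let $(Z_k)$ be positive and adapted with $Z_0\leq1$, and let $1=v_0\leq v_1\leq\cdots$ be predictable. Write $\eps_k=\eps(v_k)$. Suppose that, for each $k\geq1$, there is a possibly random $r_k$ with
\[
\E[Z_k\mid\cG_{k-1}]\leq Z_{k-1}^{\,r_k},\qquad
\frac{v_{k-1}}{v_k}\leq r_k\leq\frac{\eps_k}{\eps_{k-1}}.
\]
Then, with probability at least $1-\delta$, we have $\log Z_k\leq\eps_k$ for all $k$.
\end{lemma}

\begin{proof}
For $z>0$, the function $r\mapsto z^r+\frac12\log r$ has derivative $(z^r\log z^r+\frac12)/r$, which is positive because $x\log x\geq-1/e$. Hence
\begin{equation}\label{eq:power}
z^r\leq z+\tfrac12\log(1/r),\qquad0<r\leq1.
\end{equation}
Put $\ell_k=1+\log v_k$ and $W_k=e^{-\eps_k}Z_k=2\delta Z_k/(3\ell_k^2)$, and let $\tau=\inf\{k:W_k>1\}$. On $\{\tau\geq k\}$ we have
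\[
\E[W_k\mid\cG_{k-1}]\leq e^{-\eps_k}Z_{k-1}^{\,r_k}
\leq W_{k-1}+\frac{\delta}{3}\,\frac{\ell_k-\ell_{k-1}}{\ell_k^2}
\leq W_{k-1}+\frac{\delta}{3\ell_{k-1}}-\frac{\delta}{3\ell_k}.
\]
If $r_k\leq1$, the middle inequality follows from \eqref{eq:power}, $\eps_k\geq\eps_{k-1}$ and $\log(1/r_k)\leq\ell_k-\ell_{k-1}$. If $r_k>1$, it holds because $\eps_k\geq r_k\eps_{k-1}$ and $W_{k-1}\leq1$ give $e^{-\eps_k}Z_{k-1}^{r_k}\leq W_{k-1}^{r_k}\leq W_{k-1}$.

Thus $M_k=W_k+\delta/(3\ell_k)$, stopped at $\tau$, is a nonnegative supermartingale. For every $k$,
\[
\P(\tau\leq k)\leq\E M_{\tau\wedge k}\leq\E M_0\leq2\delta/3+\delta/3=\delta.\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

The claim is that $\sum_{i\leq k}\xi_i\leq\Delta(V_k)$ for all $k$. Let $\cG_k$ be generated by $\cF_k$ and $H_{\pi(k+1)}$. For this filtration, $(V_k)$ is predictable, and so are
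\[
v_k=V_k\vee1,\qquad\eps_k=\eps(v_k),\qquad
\theta_k=\Big(\frac12+\sqrt{\frac{v_k}{\eps_k}}\Big)^{-1}\in(0,2),\qquad
x_k=\frac{\theta_k}{2-\theta_k}=\frac12\sqrt{\frac{\eps_k}{v_k}}.
\]

\paragraph{One test.}
The function $f(p)=\ind{p\leq\alpha_k}-\frac{\alpha_k}{1-\lambda}\ind{p>\lambda}$ is nonincreasing and at most $1$, with
\[
\int_0^1f=0,\qquad
\int_0^1f^2=\alpha_k+\frac{\alpha_k}{1-\lambda}\big(\alpha_k-2(\alpha_k-\lambda)_+\big)\leq\nu_k.
\]
For $0<\theta<2$ and $y\leq\theta$, we have the classical bound $e^y\leq1+y+y^2/(2-\theta)$. (Use $e^y\leq1+y+y^2/2$ if $y\leq0$, and $j!\geq2^{j-1}$ in the exponential series otherwise.) Since $e^{\theta_kf}$ is nonincreasing, \eqref{eq:super} allows us to replace a null $p$-value by a uniform variable. On $\{H_{\pi(k)}=0\}$, the conditional expectation of $e^{\theta_k\xi_k}$ is therefore at most $\int_0^1e^{\theta_kf}\leq1+\theta_kx_k\nu_k$. On $\{H_{\pi(k)}=1\}$ we have $\xi_k=0$. Hence
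\begin{equation}\label{eq:mgf}
\E\big[e^{\theta_k\xi_k}\mid\cG_{k-1}\big]\leq e^{\theta_kx_k(V_k-V_{k-1})}.
\end{equation}

\paragraph{All tests.}
Let
\[
Z_k=\exp\Big(\theta_k\sum_{i=1}^k\big(\xi_i-x_i(V_i-V_{i-1})\big)\Big),\qquad Z_0=1.
\]
By \eqref{eq:mgf}, $\E[Z_k\mid\cG_{k-1}]\leq Z_{k-1}^{r_k}$ with $r_k=\theta_k/\theta_{k-1}$. The sequences
\[
v_k\theta_k=\Big(\frac1{2v_k}+\frac1{\sqrt{v_k\eps_k}}\Big)^{-1}
\qquad\text{and}\qquad
\frac{\eps_k}{\theta_k}=\frac{\eps_k}2+\sqrt{v_k\eps_k}
\]
are nondecreasing, which says exactly that $v_{k-1}/v_k\leq r_k\leq\eps_k/\eps_{k-1}$. By Lemma~\ref{lem:key}, with probability at least $1-\delta$, for all $k$,
\begin{equation}\label{eq:final}
\sum_{i=1}^k\xi_i
\leq\frac{\eps_k}{\theta_k}+\sum_{i=1}^kx_i(V_i-V_{i-1})
\leq\frac{\eps_k}{\theta_k}+\sqrt{\eps_k}\int_0^{v_k}\frac{du}{2\sqrt{u\vee1}}
=\Delta(V_k)-\frac{\sqrt{\eps_k}}2.
\end{equation}
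This proves the theorem.\qed

\subsection{Proof of Proposition~\ref{prop:ecdf}}\label{sec:proofecdf}

We let $t$ decrease from $1$, with $1/t$ in the role of $v$. Write $\eps_t=\eps(1/t)$, and define $c_t>1$ and $Z_t$ by
\[
nt\,h(c_t)=\eps_t/2,\qquad Z_t=c_t^{\,N_t-ntc_t}.
\]
Since $N_1=n$, we have $Z_1\leq1$.

\paragraph{One step.}
Let $u=\rho t$ with $0<\rho<1$, and put $b=1-\rho+\rho c_u$. By definition,
\begin{equation}\label{eq:c}
\rho\,h(c_u)=(\eps_u/\eps_t)\,h(c_t)\geq h(c_t).
\end{equation}
In particular $c_u\geq c_t$. Also
\[
\rho\,c_u\log c_u=\rho\,h(c_u)+b-1\geq h(c_t)+b-1\geq c_t\log b,
\]
the last inequality being a rearrangement of $\log(b/c_t)\leq b/c_t-1$. Given $(N_w)_{w\geq t}$, the variable $N_u$ is binomial with parameters $N_t$ and $\rho$, so $c_u^{N_u}$ has conditional mean $b^{N_t}$. (This identity also underlies the reverse martingale of \citealp{Reeve}.) Therefore
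\[
\E[Z_u\mid(N_w)_{w\geq t}]=b^{N_t}e^{-nt\rho c_u\log c_u}\leq b^{N_t-ntc_t}=Z_t^{\,r},\qquad r=\frac{\log b}{\log c_t}.
\]
Concavity of the logarithm gives $\log b\geq\rho\log c_u\geq\rho\log c_t$, so $r\geq\rho$. If $r>1$, convexity of $x\mapsto h(e^x)$ on $[0,\infty)$ and of $h$, with $h(1)=0$, gives $r\,h(c_t)\leq h(c_t^r)=h(b)\leq\rho\,h(c_u)$. By \eqref{eq:c}, we thus have $\rho\leq r\leq\eps_u/\eps_t$ in all cases.

\paragraph{All values of $t$.}
Lemma~\ref{lem:key} now applies along any finite sequence $1=t_0>\dots>t_K>0$, with $v_k=1/t_k$. Let these finite sets increase to the rationals of $(0,1]$ and use right-continuity. With probability at least $1-\delta$, we get $\log Z_t\leq\eps_t$ for all $t\in(0,1]$. Writing $c=c_t$, this reads
\[
N_t/(nt)\leq c+d,\qquad d=2h(c)/\log c.
\]
Since $2h(c)=2\int_1^c\log x\,dx\leq2c\int_1^cx^{-1}\log x\,dx=c\log^2c$, we have $d^2/(2c)\leq h(c)$. As $h''\leq1/c$ on $[c,\infty)$, Taylor's formula yields
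\[
h(c+d)\leq h(c)+d\log c+\frac{d^2}{2c}\leq4h(c)=\frac{2\eps_t}{nt}.
\]
Hence $N_t/(nt)\leq h^{-1}(2\eps_t/(nt))$.\qed

\section{Auxiliary result: no assumption on the first test}\label{sec:first}

Suppose that \eqref{eq:super} holds only for $k\geq2$. We check that Theorem~\ref{th:main} remains true with the constants of MBR. Replace $\xi_1$ by $0$ in Section~\ref{sec:proofmain}, which makes \eqref{eq:mgf} trivial at $k=1$. Since $\xi_1\leq1$, \eqref{eq:final} then gives
\[
\sum_{i=1}^k\xi_i\leq1+\Delta(V_k)-\tfrac12\sqrt{\eps_k}.
\]
The function that MBR use in place of $\eps$ exceeds it by at least $\log\big(\frac23(1+\pi^2/6)\big)>1/2$. As $v_k\geq1$, their margin exceeds the right side above by at least
\[
2\sqrt{\eps_k+1/2}-\tfrac32\sqrt{\eps_k}-\tfrac34.
\]
This is positive, because $\frac32\sqrt{\eps_k}+\frac34\leq\sqrt{27/8}\,\sqrt{\eps_k+1/2}$ by the Cauchy--Schwarz inequality.

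\end{document}
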